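\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\g}{\mathfrak g}
\newcommand{\s}{\mathfrak s}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Torsion on Legendre moduli spaces\\ of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\paragraph{0.\ Introduction.}
Twistor theory turns a compact complex submanifold into a geometric structure on the space of its deformations. Suppose that the submanifold is a flag variety $X$, that it is Legendre in a complex contact manifold, and that the contact line bundle restricts to an ample bundle $L$ on $X$. Merkulov \cite{Me1,Me3} showed that the resulting structure is an irreducible $G$-structure, and that it is torsion-free precisely when all the deformations of $X$ are 1-flat. For which pairs $(X,L)$ can this condition fail? The $G$-structures that arise in this way are called Poisson in \cite{Me1} and involutive in \cite{Me2}, and \cite{Me1} poses the problem of classifying the groups for which they have torsion.

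The holonomies of the torsion-free structures were classified by Merkulov and Schwachh\"ofer \cite{MS}, who also listed the pairs with $H^1(X,TX\otimes L^*)\neq0$. Structures with torsion are known from rational curves and ordinary differential equations \cite{D,GN}, and from the homogeneous Legendre submanifolds of nilpotent orbits, which were classified by Kwon \cite{K}. Hwang and Li \cite{HL} and Liu \cite{Li} treat a parallel question for cones in the tangent bundle, where the condition on the torsion is a different one.

The main result of this paper answers the question for all $(X,L)$. Outside an explicit list the hypothesis of 1-flatness holds automatically, and for every pair in the list it can fail. The list agrees with the one predicted by the obstruction group, with exactly one exception.

\paragraph{1.\ Flag varieties and irreducible $G$-structures.}
We work in the holomorphic category. A \emph{pair} $(X,L)$ is a flag variety of positive dimension with an ample, hence very ample, line bundle. Put $V=H^0(X,L)$, and let $\hat X=L^*\setminus0\subset V^*$ be the cone over $X$. Let $G\subset GL(V)$ be the identity component of the group preserving $\hat X$. Its Lie algebra is $\g=\s\oplus\C$, where $\s=H^0(X,TX)$. We write
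$$
N=J^1L,\qquad \A=L\otimes N^*,\qquad \E_k=L\otimes S^kN^*=S^k\A\otimes L^{1-k},
$$
$$
\tau(X,L)=H^1(X,\E_2).
$$
Thus $\A$ is the Atiyah bundle of $L$, an extension of $TX$ by $\f_X$.

The bundle $N^*\subset V^*\otimes\f_X$ consists of the tangent spaces of $\hat X$. Hence $H^0(X,\A)=\g$, and $H^0(X,\E_2)$ is the first prolongation $\g^{(1)}$. The \emph{intrinsic torsion} of a $G$-structure is the torsion of a $G$-connection, taken modulo changes of that connection. It vanishes identically exactly when torsion-free $G$-connections exist locally.

We write $(\PP^r,d)$ and $(Q_n,d)$ for a projective space or a quadric with the bundle $\f(d)$. In particular $(Q_1,d)=(\PP^1,2d)$ and $(Q_2,d)=(\PP^1,d)\times(\PP^1,d)$. Other pairs are named by a Dynkin type and a highest weight, in Bourbaki's numbering and up to diagram automorphisms. Two classes of pairs will occur:
\begin{description}
\item[$\HH$:] $(\PP^r,1)$, $(\PP^r,2)$, $(\PP^r,1)\times(\PP^s,1)$, $(Q_n,1)$, $(A_n,\om_2)$ with $n\ge4$, $(D_5,\om_5)$, $(E_6,\om_1)$;
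\item[$\JJ$:] $(Q_n,2)$ with $n\ge1$, $(A_n,\om_1+\om_n)$ with $n\ge2$, $(C_n,\om_2)$ with $n\ge3$, $(F_4,\om_4)$.
\end{description}
By the theorem of Cartan and Kobayashi--Nagano \cite{KN}, $\g^{(1)}\neq0$ exactly for the pairs in $\HH$, and for these $\g^{(1)}\simeq V^*$ unless the pair is $(\PP^r,1)$. Each $J\in\JJ$ is a hyperplane section of a pair $J'\in\HH$. In the order listed, $J'$ is $(\PP^{n+1},2)$, $(\PP^n,1)\times(\PP^n,1)$, $(A_{2n-1},\om_2)$ or $(E_6,\om_1)$.

\paragraph{2.\ Legendre embeddings.}
A \emph{Legendre embedding of $(X,L)$} is an embedding of $X$ as a Legendre submanifold of a contact manifold $Y$ whose contact line bundle restricts to $L$. By \cite[Theorem 1]{Me1}, \cite{Me3}, it belongs to a complete family $\{X_t\subset Y\mid t\in M\}$ of Legendre embeddings of $(X,L)$. One has $T_tM=H^0(X_t,L)$, and the cones $\hat X_t\subset T^*_tM$ define the \emph{induced} $G$-structure on $M$.

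In the symplectisation $\hat Y$ of $Y$ the cone $\hat X$ is Lagrangian. The flat model is $Y=J^1L$, for which $\hat Y=T^*\hat X$. Sections of $\E_k$ are the functions on $T^*\hat X$ that are forms of degree $k$ on the fibres and have weight one under the action of $\C^*$. The Poisson bracket maps $\E_k\times\E_l$ to $\E_{k+l-1}$.

The local $\C^*$-invariant Lagrangian complements to $T\hat X$ in $T\hat Y|_{\hat X}$ form a torsor over $\E_2$. We denote its class by $\delta(X\subset Y)\in\tau(X,L)$, and call the embedding \emph{1-flat} if $\delta=0$. The first lemma is the pointwise form of \cite[Theorem 1(v)]{Me1}.

\begin{lemma}\label{torsion}
The intrinsic torsion of the induced $G$-structure vanishes at $t$ if and only if $\delta(X_t\subset Y)=0$.
\end{lemma}

\noindent\emph{Proof.} The union $\hat{\mathcal F}\subset T^*M$ of the cones $\hat X_t$ maps submersively to $\hat Y$, and the two symplectic forms have the same pullback to $\hat{\mathcal F}$. By a dimension count $\hat{\mathcal F}$ is coisotropic, and $\hat Y$ is its reduction. So Lagrangian complements to $T\hat X_t$ in $T\hat Y$ correspond to Lagrangian subbundles of $T(T^*M)|_{\hat X_t}$ that are tangent to $\hat{\mathcal F}$ and transverse to $T^*_tM$.

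An invariant Lagrangian subbundle transverse to $T_t^*M$ differs from the horizontal distribution of a fixed torsion-free connection by a map $\hat X_t\to S^2T_t^*M$, homogeneous of degree one. This map is linear, because $H^0(X_t,L)=T_tM$. The subbundle is therefore the horizontal distribution of a torsion-free connection at $t$. Such a connection is a $G$-connection at $t$ exactly when it is tangent to $\hat{\mathcal F}$. $\Box$

\begin{lemma}\label{square}
For every Legendre embedding, $\{\delta,\delta\}=0$ in $H^2(X,\E_3)$.
\end{lemma}

\noindent\emph{Proof.} By Darboux's theorem, $Y$ is isomorphic to the flat model locally along $X$, by maps that are the identity on $\hat X$. The transition maps are formally the time-one flows of Hamiltonians $\varphi_2+\varphi_3+\cdots$ with $\varphi_k\in\E_k$. The cochain $\varphi_2$ represents a fixed non-zero multiple of $\delta$. In the next degree the cocycle condition says that $\{\varphi_2,\varphi_2\}$ is a multiple of the coboundary of $\varphi_3$. $\Box$

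\paragraph{3.\ Twistor theory and torsion.}
Call a pair \emph{special} if it is one of the following:
\begin{description}
\item[(a)] $(\PP^1,d)$ with $d\ge4$, or $(\PP^1,d)\times H$ with $d\ge2$ and $H\in\HH$;
\item[(b)] $J$, $J\times(\PP^r,1)$ or $J\times(\PP^1,2)$, with $J\in\JJ$ and $r\geq1$;
\item[(c)] $(Q_n,3)$ or $(A_n,2\om_1+\om_n)$, with $n\ge2$;
\item[(d)] $(C_3,2\om_3)$, $(A_5,2\om_3)$, $(D_6,2\om_6)$, $(E_7,2\om_7)$, $(A_4,\om_2+\om_3)$, $(D_5,\om_4+\om_5)$ or $(B_4,\om_3)$.
\end{description}

\begin{theorem}\label{Main}
Let $X$ be a flag variety and $L$ an ample line bundle on $X$.
\begin{description}
\item[(i)] If $(X,L)$ is not special, then every Legendre embedding of $(X,L)$ is 1-flat, and the induced $G$-structure on its moduli space is torsion-free.
\item[(ii)] If $(X,L)$ is special, then it has a Legendre embedding whose induced $G$-structure has non-zero intrinsic torsion.
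\item[(iii)] The group $\tau(X,L)=H^1(X,L\otimes S^2(J^1L)^*)$ is non-zero exactly for the special pairs and for $(C_2,\om_1+\om_2)$.
\item[(iv)] When $\s$ is simple, the non-zero $\s$-modules $\tau(X,L)$ are as follows. Here $V_\mu$ has highest weight $\mu$.
$$
\begin{array}{l|l}
(X,L)&\tau(X,L)\\ \hline
(\PP^1,d),\ d\ge4&S^2\C^2\otimes S^{d-4}\C^2\\
J\in\JJ&\s\\
(Q_n,3),\ n\ge3&\C^{n+2}\\
(A_n,2\om_1+\om_n),\ n\ge3&V_{\om_n}\\
(A_2,2\om_1+\om_2)&V_{\om_2}\oplus V_{2\om_1}\\
\mbox{the seven pairs in {\rm (d)}}&\C\\
(C_2,\om_1+\om_2)&\C^4
\end{array}
$$
\end{description}
\end{theorem}

Two familiar cases of (i) are $(Q_n,1)$, which gives conformal structures \cite{Le}, and $(\PP^1,3)$, which gives Bryant's exotic structures \cite{Br}. For $(\PP^1,4)$, item (iv) gives the three-dimensional space of torsions met in the geometry of fifth order equations \cite{GN}.

The pair $(C_2,\om_1+\om_2)$ shows that (i) is more than a vanishing theorem. It defines a $\C^*\cdot Sp(4,\C)$-structure in dimension 16. Its obstruction group is non-zero, but Lemma~\ref{square} excludes every non-zero element of it.

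\paragraph{4.\ Proof of Theorem~\ref{Main}.}
In 4.1--4.3 we bound $\tau(X,L)$ from above. In 4.4 we treat $(C_2,\om_1+\om_2)$, and in 4.5 we construct the embeddings required in (ii). For the sake of products we also keep track of $H^1(X,\A\otimes L^*)$, which is closely related to the group in \cite[Theorem B]{MS}.

\paragraph{4.1.\ Projective spaces and quadrics.}
For $(\PP^r,d)$ we have $\A\simeq\f(1)^{r+1}$. If $r\ge2$, both $H^1(\A\otimes L^*)$ and $\tau$ vanish. If $r=1$, the first group is non-zero for $d\ge3$, and $\tau=S^2\C^2\otimes H^1(\f(2-d))$.

For $(Q_n,d)$ with $n\ge3$ and $Q_n\subset\PP(W)$, the bundle $\A(-1)$ is the kernel of the map $W\otimes\f\to\f(1)$ given by the quadratic form. Line bundles on $Q_n$ have no $H^1$. Hence $H^1(\A\otimes L^*)$ is non-zero only for $d=2$, and
$$
\tau={\rm coker}\left(S^2W\otimes H^0(\f(2-d))\to W\otimes H^0(\f(3-d))\right).
$$
This cokernel is $\Lambda^2W$ for $d=2$, is $W$ for $d=3$, and is zero otherwise.

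\paragraph{4.2.\ The other pairs with $\s$ simple.}
Let $\lambda$ be the highest weight of $V$ and $\theta$ the highest root. Write $\nu_j=\langle\nu,\al_j^\vee\rangle$ for a weight $\nu$, and put $\Sigma=\{j\mid\lambda_j>0\}$. We treat $B_2$ as $C_2$. Throughout we discard those $\lambda$ for which $X$ is a projective space or a quadric, and also the case $\Sigma=\{n\}$ in type $B_n$, which reappears in type $D_{n+1}$. In particular $\Sigma=\{1\}$ is discarded in the classical types and in $G_2$.

Let the isotropy algebra contain the negative root vectors $f_j$. Let $\mathfrak l$ be its Levi factor, and let $\Phi_X$ be the set of positive roots not in $\mathfrak l$. The fibre $A$ of $\A$ has a basis consisting of an invariant vector $z$ and the root vectors $e_\al$, $\al\in\Phi_X$. The action on $A$ is the adjoint action, with all other root vectors set to zero and each Cartan element $h$ replaced by $\lambda(h)z$. Put $R=S^2A$, with weight spaces $R[\nu]$.

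Fix a dominant weight $\mu$. Let $t_\mu$ be the multiplicity of $V_\mu$ in $\tau$, and set
$$
\kappa=\lambda+\mu,\qquad m_j=\mu_j+1,\qquad\gamma^j=\kappa-m_j\al_j .
$$
By Bott's theorem \cite{Bo} and the Bernstein--Gelfand--Gelfand resolution, $t_\mu$ is the dimension of the first cohomology of a complex with terms $\bigoplus_{\ell(w)=k}R[w\cdot\mu+\lambda]$. This method is due to Lachowska and Qi \cite{LQ}; see also \cite[\S3]{HV}.

Explicitly, a 1-cochain is a family $x_j\in R[\gamma^j]$, and the coboundaries are the families $f_j^{m_j}y$ with $y\in R[\kappa]$. For $i\ne j$ put $a=-\langle\al_i,\al_j^\vee\rangle$ and $r=m_j+am_i$. The cocycle conditions are
$$
(i,j):\qquad f_j^{\,r}x_i=Px_j,\qquad\mbox{where $P$ is defined by}\quad f_j^{\,r}f_i^{m_i}=Pf_j^{m_j}.
$$
When $m_i=m_j=1$, the operator $P$ for $a=0,1,2$ is respectively
$$
f_i,\qquad 2f_jf_i-f_if_j,\qquad f_if_j^2+3c_1f_j+3c_2,
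$$
where $c_1=[f_j,f_i]$ and $c_2=[f_j,c_1]$. We shall use the following observation.

\begin{quote}
$(*)$ Let $I$ be a set of nodes that is either disjoint from $\Sigma$ or a pair of adjacent nodes. Let $U\subset R$ be a subspace on which the action of the Cartan subalgebra and of the $f_j$, $j\in I$, extends to the Levi subalgebra of $I$. If $(x_j)_{j\in I}$ has values in $U$ and satisfies the cocycle conditions within $I$, then $x_j=f_j^{m_j}y$ for some $y\in U[\kappa]$.
\end{quote}

Indeed, $U$ defines a trivial bundle on the flag variety of that Levi subalgebra. There $L^*$ has no $H^1$, because it is either trivial or the pullback of a negative bundle from a variety of dimension at least two.

Taking for $I$ the complement of $\Sigma$, we may assume that $x_j=0$ for all $j\notin\Sigma$. The conditions $(i,j)$ with $j\notin\Sigma$ then say that each $x_i$ is a highest vector for $\mathfrak l$. Let $Z$ be the space of cocycles normalised in this way. Let $n_0$ be the dimension of the space of highest vectors in $R[\kappa]$, and let $n_1$ be the sum of the corresponding dimensions for $R[\gamma^i]$, $i\in\Sigma$. Then $t_\mu\le\dim Z\le n_1$. If $(X,L)\notin\HH$, then $H^0(\E_2)=0$, and so
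\begin{equation}\label{count}
t_\mu=\dim Z-n_0\le n_1-n_0 .
\end{equation}

In type $A_n$ we write $e_{ab}$ for the matrix units, and put $f_j=e_{j+1,j}$ and $p=n+1$. In type $C_n$ we write $e_{ab}=v_av_b\in S^2\C^{2n}$. There $f_j$ sends $v_j$ to $v_{j+1}$ and $v_{-j-1}$ to $-v_{-j}$ for $j<n$, and $f_n$ sends $v_n$ to $v_{-n}$. In types $F_4$ and $G_2$ a root is named by its coefficients.

\medskip\noindent\emph{Step 1: the possible weights $\kappa$.}
If $t_\mu\ne0$, then for some $i\in\Sigma$ the weight $\gamma=\gamma^i$ is a sum of at most two roots. Since $\kappa_i\ge m_i$, we have $\gamma_i\ge-m_i$. So one of $\gamma$ and $s_i\gamma$ lies on the segment from $\gamma$ to $\kappa$ and is dominant. Call it $\eta$. Then
$$
\kappa=\eta+t\al_i,\qquad t\ge0,
$$
where $\eta$ is a dominant sum of at most two roots. The non-zero weights of this kind are the following. In types $B$, $C$, $D$ we use the usual coordinates, and we omit entries for which the rank is too small.
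$$
\begin{array}{ll}
A_n:&\theta,\ 2\theta,\ 2\theta-\al_1,\ 2\theta-\al_n,\ \om_2+\om_{n-1}\ (n\ge3);\\
D_n:&(1,1),\ (2,2),\ (2,1,1),\ (2),\ (1,1,1,1);\\
B_n:&\mbox{those of $D_n$, and }(1),\ (2,1),\ (1,1,1);\\
C_n:&(2),\ (4),\ (1,1),\ (2,2),\ (3,1),\ (2,1,1),\ (1,1,1,1);\\
E_6:&\om_2,\ 2\om_2,\ \om_4,\ \om_1+\om_6;\\
E_7:&\om_1,\ 2\om_1,\ \om_3,\ \om_6;\\
E_8:&\om_8,\ 2\om_8,\ \om_7,\ \om_1;\\
F_4:&\om_1,\ 2\om_1,\ \om_2,\ \om_3,\ \om_4,\ 2\om_4,\ \om_1+\om_4;\\
G_2:&\om_2,\ 2\om_2,\ \om_1,\ 2\om_1,\ 3\om_1,\ \om_1+\om_2.
\end{array}
$$

\medskip\noindent\emph{Step 2: $\kappa$ is not in this list.}
Here $t\ge1$, so every neighbour of $i$ lies in the support of $\eta$. Apart from discarded cases, this leaves three groups of weights $\kappa$:
$$
\begin{array}{ll}
\eta=2\theta:&(A_2,4\om_1+\om_2),\ (A_3,\om_1+2\om_2+\om_3),\ (B_n\mbox{ or }D_n,2\om_1+\om_2),\\
&(B_3,\om_2+2\om_3),\ (C_2,2\om_1+2\om_2),\ (G_2,2\om_1+\om_2);\\
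\eta=2\theta-\al_k:&(A_4,2\om_3+\om_4),\ (B_4,\om_1+2\om_4),\ (D_5,\om_1+2\om_5);\\
\kappa=2\om_i:&(C_3,2\om_3),\ (A_5,2\om_3),\ (D_6,2\om_6),\ (E_7,2\om_7).
\end{array}
$$
In each case $\kappa$ determines $i$, so $x_j=0$ for $j\ne i$. Except in type $A_2$ we have $\eta_i=0$, and hence $\gamma^i=\eta$ and $m_i=1$.

Suppose that $\gamma^i=2\theta$, so that $x_i$ is a multiple of $e_\theta^2$. The case $\Sigma=\{i\}$ is discarded, so there is a $j\in\Sigma$ with $j\neq i$. In condition $(i,j)$ we have $r=2\theta_j+1-\lambda_j\le2\theta_j$. The $\al_j$-string through $\theta$ lies in $\Phi_X$, so $f_j^{\,r}e_\theta^2\ne0$. Hence $x_i=0$.

In type $A_2$ there are two more possibilities. If $m_1=2$, then $\lambda=3\om_1+\om_2$ and $x_1$ is a multiple of $e_{13}e_{23}$. Condition $(2,1)$ gives $x_1=0$, because
$$
(3f_1f_2-2f_2f_1)(e_{13}e_{23})=10\,ze_{23}.
$$
If $m_1=3$, then $\lambda=2\om_1+\om_2$, $\mu=2\om_1$ and $t_\mu\le1$.

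In the second group $k\notin\Sigma$, and $R[\eta]$ is spanned by $e_\theta e_{\theta-\al_k}$. This is not a highest vector, so $t_\mu=0$.

In the third group $\lambda=\kappa$ and $\mu=0$. The variety $X$ is Hermitian symmetric, so the symmetric square of its tangent space is multiplicity-free. Hence $t_0\le1$.

\medskip\noindent\emph{Step 3: $\kappa=2\theta-\al_k$, in type $A_n$ or $B_n$ with $n\ge3$, or in type $D_n$, $E_n$ or $F_4$.}
Here $\theta_k=1$ and $k\notin\Sigma$. Let $i\in\Sigma$ be adjacent to $k$. If the type is $A_n$, $k=1$ and $\Sigma=\{2\}$, then $R[\gamma^2]=0$.

In every other case all roots of the form $\theta-b\al_k-c\al_i$ lie in $\Phi_X$. Let $U_0$ be the span of their root vectors. Then $R[\gamma^i]\subset S^2U_0$. By $(*)$ for $I=\{i,k\}$, we have $x_i=f_i^{m_i}y$ with $y\in R[\kappa]$ and $f_ky=0$. But $R[\kappa]$ is spanned by $e_\theta e_{\theta-\al_k}$, which $f_k$ does not kill. So $x_i=0$.

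Outside type $A_n$ every node of $\Sigma$ is adjacent to $k$, and we are done. In type $A_n$ take $k=1$, so that $\kappa=\om_2+2\om_n$, $2\in\Sigma$ and $x_2=0$. It remains to consider $x_n$. For $m_n=2$ the space $R[\gamma^n]$ contains no highest vector. For $m_n=1$ the highest vectors are the multiples of $x=e_{1n}e_{2p}-e_{2n}e_{1p}$. If $n\ge4$, then $f_2x=e_{1n}e_{3p}\ne0$, contrary to $(n,2)$. If $n=3$, then
$$
(2f_3f_2-f_2f_3)x=-2(\lambda_2+\lambda_3)ze_{13}\ne0,
$$
contrary to $(2,3)$. So $t_\mu=0$.

\medskip\noindent\emph{Step 4: the remaining weights of the list.}
The table gives $n_0$ and $n_1$ in all remaining cases. Its last column gives either the resulting bound for $t_\mu$ or the argument below that proves $t_\mu=0$.
{\small
$$
\begin{array}{l|l|l|c|c|c}
\s&\kappa&\lambda&n_0&n_1&t_\mu\\ \hline
B_n,D_n,E_n,F_4,G_2&\theta,\ 2\theta&\mbox{any}&1&1&0\\
A_n&\theta&\kappa&2&2&0\\
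A_n&2\theta&\theta,\ 2\om_1+\om_n&1&2&\le1\\
A_n&2\theta&\kappa&1&2&\rm I\\
A_n\ (n\ge4)&\om_2+\om_{n-1}&\om_2&1&0&0\\
A_4&\om_2+\om_3&\kappa&1&2&\le1\\
A_n\ (n\ge5)&\om_2+\om_{n-1}&\kappa&1&2&\rm I\\
B_n\ (n\ge3)&\om_1+\om_2&\mbox{any}&0&0&0\\
B_4&\om_3&\kappa&0&1&\le1\\
B_n\ (n\ge5)&\om_3&\kappa&0&0&0\\
B_n\ (n\ge5),\ D_n\ (n\ge6)&\om_4&\kappa&1&1&0\\
C_n\ (n\ge3)&\om_2,\ 2\om_2&\mbox{any}&1&1&0\\
C_n\ (n\ge3)&2\om_1+\om_2&\om_2&0&1&\le1\\
C_2&2\om_1+\om_2&\om_1+\om_2&1&2&\le1\\
C_n\ (n\ge3)&2\om_1+\om_2&\om_1+\om_2&1&2&\rm I\\
C_n\ (n\ge2)&2\om_1+\om_2&\kappa&1&3&\rm II\\
C_n\ (n\ge3)&\om_1+\om_3&\mbox{any}&0&\le3&\rm III\\
C_n\ (n\ge4)&\om_4&\kappa&0&0&0\\
D_5&\om_4+\om_5&\om_5&1&0&0\\
D_5&\om_4+\om_5&\kappa&1&2&\le1\\
E_6&\om_1+\om_6&\om_1&1&0&0\\
E_6&\om_1+\om_6&\kappa&1&2&\rm I\\
E_7&\om_6&\kappa&1&1&0\\
E_8&\om_1&\kappa&1&1&0\\
F_4&\om_4,\ 2\om_4&\mbox{any}&1&1&0\\
F_4&\om_1+\om_4&\om_1&0&0&0\\
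F_4&\om_1+\om_4&\om_4&0&1&\le1\\
F_4&\om_1+\om_4&\kappa&0&1&\rm IV\\
F_4&\om_3&\kappa&0&2&\rm IV\\
G_2&\om_1+\om_2&\om_2&0&0&0\\
G_2&\om_1+\om_2&\kappa&1&2&\rm I
\end{array}
$$}

The entries are read off from the decomposition of $A$ under $\mathfrak l$, graded by the coefficients of the $\al_i$, $i\in\Sigma$. In the classical types the summands are tensor products and squares of the standard modules of the blocks of $\mathfrak l$. For example, for $(B_n,\om_3)$ we have $A=\C\oplus(\C^3\otimes U)\oplus\Lambda^2\C^3$ with $\dim U=2n-5$. The weight $\gamma^3$ is the highest weight of $\Lambda^2\C^3\otimes U$. This module occurs in $R$ only if $\Lambda^2U$ contains $U$, that is, only if $n=4$.

For an adjoint variety in the first row, $A/\C z$ is the sum of an irreducible symplectic module and a line. In the other exceptional cases with non-abelian nilradical, the summands of $A/\C z$ are as follows:
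$$
\begin{array}{ll}
E_6,\ \Sigma=\{1,6\}:&8,\ 8',\ 8''\mbox{ in degrees }10,\ 01,\ 11;\\
E_7,\ \Sigma=\{6\}:&16\otimes2,\ 10;\\
E_8,\ \Sigma=\{1\}:&64,\ 14;\\
F_4,\ \Sigma=\{4\}:&8,\ 7;\\
F_4,\ \Sigma=\{3\}:&3\otimes2,\ 3^*\otimes3,\ 1\otimes2,\ 3\otimes1;\\
F_4,\ \Sigma=\{1,4\}:&5,4,1,4,5,1\mbox{ in degrees }10,01,02,11,12,22.
\end{array}
$$

\smallskip\noindent I. By (\ref{count}) it suffices to exhibit a highest vector $x_i$ with $f_j^{\,r}x_i\ne0$, where $j$ is the other node of $\Sigma$.
\begin{itemize}
\item For $(A_n,2\theta)$ take $x_1=e_{1p}e_{2p}$. Then $f_nx_1=-e_{1n}e_{2p}$ if $n\ge3$, and $f_2^2x_1=4ze_{12}$ if $n=2$.
\item For $(A_n,\om_2+\om_{n-1})$ take $x_2=e_{1n}e_{3p}-e_{1p}e_{3n}$. Then $f_{n-1}x_2=-e_{1,n-1}e_{3p}$.
\item For $C_n$ take $x_2=e_{11}e_{13}$. Then $f_1^3x_2=6e_{22}e_{23}$.
\item For $E_6$ take $x_1=f_1y$, where $y\in R[\kappa]$ is the invariant quadric of $8''$. Then $f_6x_1$ contains the monomial $e_{\al-\al_1}e_{\kappa-\al-\al_6}$, where $\al=\al_1+\al_2+\al_3+2\al_4+2\al_5+\al_6$.
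\item For $G_2$ take $x_1=e_{32}e_{11}$. Then $f_2^2x_1$ is a non-zero multiple of $e_{31}e_{10}$.
\end{itemize}

\smallskip\noindent II. The operator $f_2$ maps $R[\kappa]=\C e_{11}e_{12}$ onto $R[\gamma^2]$, so we may assume that $x_2=0$. Write $x_1=be_{11}e_{22}+ce_{12}^2$. For $n\ge3$ condition $(2,1)$ reads
$$
4b\,e_{12}e_{23}+2(c-b)\,e_{22}e_{13}=0,
$$
so $x_1=0$. For $n=2$ condition $(1,2)$ reads $2ce_{1,-2}^2=0$, so $c=0$. After rescaling $z$ we have $e_{1,-1}=3z$ and $e_{2,-2}=z$ in $A$. The three terms of $P$ in condition $(2,1)$ then give $(8-24+36)\,bze_{22}=0$, so $b=0$.

\smallskip\noindent III. Let $\lambda=\om_3$. If $n=3$, then $R[\gamma^3]=0$. If $n\ge4$, then $x_3$ is a multiple of $e_{11}e_{24}-e_{12}e_{14}$. The operator $2f_3f_2-f_2f_3$ sends this vector to $-2e_{14}^2$, so $(2,3)$ gives $x_3=0$.

Now let $\lambda=\kappa$. Then $x_1$ is a multiple of $e_{12}e_{23}-e_{13}e_{22}$. The operator $2f_1f_2-f_2f_1$ sends this vector to $2(e_{22}e_{33}-e_{23}^2)$, so $(2,1)$ gives $x_1=0$. Next $(3,1)$ gives $f_1x_3=0$. The space $R[\gamma^3]$ is spanned by $e_{11}e_{24}$ and $e_{12}e_{14}$ if $n\ge4$, and by $e_{12}e_{1,-3}$ if $n=3$. In both cases $f_1$ is injective on it.

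\smallskip\noindent IV. For $\lambda=\om_1+\om_4$ we have $x_1=0$, and $x_4$ is a multiple of $e_{2342}e_{1231}$. As $f_1$ does not kill this vector, $(4,1)$ gives $x_4=0$.

For $\lambda=\om_3$ let $U_0$ be the span of the six vectors $e_{12bc}$. We can write $x_3=x'+x''$ with $x'\in S^2U_0$ and
$$
x''=be_{2342}e_{0111}+ce_{1342}e_{1111}.
$$
The space $S^2U_0$ is a direct summand of $R$ under $f_3$ and $f_4$. By $(*)$ for $I=\{3,4\}$, we have $x'=f_3y$ with $f_4y=0$, where $y$ is a combination of $e_{1231}e_{1232}$ and $e_{1242}e_{1221}$. The images of these two vectors under $f_4$ are independent, so $x'=0$.

Since $f_3x''=0$, condition $(2,3)$ reduces to $c_2x''=0$. Here $c_2$ is a root vector for $-\al_2-2\al_3$, and $c_2x''$ is a non-zero multiple of $ce_{1222}e_{1111}$. So $c=0$. Finally $f_1x''=0$ gives $b=0$.

\medskip
We have shown that, for $\s$ simple, $\tau$ is contained in the module stated in (iv), and vanishes for the pairs not listed there. For $(A_2,2\om_1+\om_2)$ and $(C_2,\om_1+\om_2)$ the bounds are attained. Indeed, for the relevant $\mu$ each weight $w\cdot\mu+\lambda$ with $\ell(w)=2$ has a negative coefficient on some simple root, so the complex vanishes in degree two.

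The same argument with $A$ in place of $R$ bounds $H^1(\A\otimes L^*)$. Now $\eta$ is a dominant root, and $t\ge1$ gives only discarded cases. So $\lambda=\kappa$ is a dominant root. If $\lambda=\theta$ and the type is not $A_n$, then $n_0=n_1=1$ and $H^0(\A\otimes L^*)=0$, so the group vanishes. Together with 4.1, this shows that for $\s$ simple $H^1(\A\otimes L^*)$ can be non-zero only for $(\PP^1,d)$ with $d\geq3$ and for pairs in $\JJ$.

\paragraph{4.3.\ Products.}
For any pair put
$$
\mathsf H^q(X)=\bigoplus_{k\ge0}H^q(X,S^k\A\otimes L^*).
$$
This is a graded $\C[z]$-module, where $z$ is the canonical section of $\A$. The part of $\mathsf H^1$ of degree two is $\tau$.

The module $\mathsf H^0$ is torsion-free and vanishes in degree zero. In degree one it consists of the vectors lying in every tangent space of $\hat X$. These form a submodule of $V^*$, so they are non-zero only for $(\PP^r,1)$. In degree two $\mathsf H^0$ is non-zero only for pairs in $\HH$.

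By Kodaira's theorem, $\mathsf H^1$ is non-zero in degree zero only for $(\PP^1,d)$ with $d\ge2$. In that case $z^{d-2}$ is injective on the part of degree zero, by Serre duality.

For $X=X_1\times X_2$ the algebra $S^\bullet\A$ is the tensor product over $\C[z]$ of $S^\bullet\A_1$ and $S^\bullet\A_2$, and both are flat over $\C[z]$. By the K\"unneth formula over $\C[z]$, the module $\mathsf H^1(X)$ is built from
$$
\mathsf H^0(X_1)\otimes\mathsf H^1(X_2),\qquad\mathsf H^1(X_1)\otimes\mathsf H^0(X_2),\qquad{\rm Tor}_1\left(\mathsf H^1(X_1),\mathsf H^1(X_2)\right).
$$
The modules involved are sums of cyclic ones. For cyclic modules of finite lengths $a,b$, generated in degrees $k,l$, the module ${\rm Tor}_1$ begins in degree $k+l+\max(a,b)$.

It follows that $\mathsf H^1$ can be non-zero in degree one only for the class $\mathcal K$ consisting of $\JJ$, the pairs $(\PP^1,d)$ with $d\ge3$, and the pairs $(\PP^1,d)\times(\PP^r,1)$ with $d\ge2$. It also follows that, if $\tau\neq0$, then \emph{every} decomposition of the pair into two factors has, up to order, one of the forms
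$$
H\times(\PP^1,d),\qquad(\PP^r,1)\times K,\qquad(\PP^1,2)\times K,\qquad(\PP^1,3)\times(\PP^1,3),
$$
where $H\in\HH$, $K\in\mathcal K$ and $d\ge2$.

All these pairs are special except $(\PP^1,2)\times(\PP^1,d)\times(\PP^r,1)$ with $d\ge3$. That pair has $\tau=0$, because the decomposition with $(\PP^r,1)$ as one factor has none of the four forms. Thus $\tau=0$ unless the pair is special or is $(C_2,\om_1+\om_2)$.

\paragraph{4.4.\ The pair $(C_2,\om_1+\om_2)$.}
Let $W$ be a symplectic space of dimension four, and let $Q\simeq Q_3$ be its Lagrangian Grassmannian. Let $\U$ be the dual of the tautological bundle on $Q$, and put $F=\U(1)$. Then $\pi:X\to Q$ is the bundle of lines in $F^*$, and $\pi_*L=F$. We have $TQ=S^2\U$ and $S^kF^*=S^k\U(-2k)$. By Bott's theorem, for the bundle $S^b\U(a)$,
\begin{equation}\label{bott}
\begin{array}{lcl}
H^0\ne0&\Longleftrightarrow&a\ge0,\\
H^1\ne0&\Longleftrightarrow&a\le-2\mbox{ and }2a+b+2\ge0,\\
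H^2\ne0&\Longleftrightarrow&2a+b+4\le0\mbox{ and }a+b+1\ge0 .
\end{array}
\end{equation}
Suppose that some Legendre embedding has $\delta\ne0$. We first use it to thicken $Q$, and then show that the thickening cannot exist.

The canonical identification of the cotangent bundles of the total spaces of $F^*$ and $F$ identifies $\V_k=\pi_*\E_k$ with the sheaf of vector fields on $F$ that are homogeneous of degree $k-1$ along the fibres. The brackets correspond up to sign. There are exact sequences (cf.\ \cite[\S6]{Me2})
$$
0\to F\otimes S^kF^*\to\V_k\to TQ\otimes S^{k-1}F^*\to0 .
$$
The bundle $\E_k$ is filtered with quotients $\pi^*(S^jTQ\otimes S^{k-j}F^*)\otimes L^{1-j}$. Hence $R^1\pi_*\E_2=0$ and
$$
R^1\pi_*\E_3=S^3TQ(-3)=S^6\U(-3)\oplus S^2\U(-1).
$$
The last bundle has no sections. So $\tau=H^1(Q,\V_2)$, and $H^2(Q,\V_3)$ injects into $H^2(X,\E_3)$. By Lemma~\ref{square}, $[\delta,\delta]=0$ in $H^2(Q,\V_3)$. Moreover $F\otimes S^2F^*=S^3\U(-3)\oplus\U(-2)$ has no $H^1$, so the image of $\delta$ in $H^1(Q,TQ\otimes F^*)$ is non-zero.

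Let $I$ be the ideal of the zero section of $F$. Since $[\delta,\delta]=0$, a cocycle representing $\delta$ can be corrected by a cochain in $\V_3$ so that its exponential is a cocycle modulo the $\V_k$ with $k\ge4$. These $\V_k$ act trivially on $\f_F/I^3$ and on $I/I^4$. We therefore obtain by gluing a sheaf of rings $\mathcal R$ on $Q$, locally equal to $\f_F/I^3$, and an $\mathcal R$-module $\mathcal I$, locally equal to $I/I^4$. Their graded pieces are the $S^kF^*$. The first order thickening of $Q$ defined by $\mathcal R$ has non-zero class in $H^1(Q,TQ\otimes F^*)$, so it admits no retraction onto $Q$.

By (\ref{bott}), $H^2(F^*)$, $H^2(S^2F^*)$, $H^1(F^*(1))$ and $H^1(S^2F^*(1))$ all vanish. So $\f(1)$ extends to an invertible $\mathcal R$-module, and its five sections $u$ extend with it. Let $q$ be the equation of $Q\subset\PP^4$. The section $q(u)$ of $\mathcal R(2)$ vanishes on $Q$ and has a leading term
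$$
\sigma\in H^0(F^*(2))=H^0(\U)=W^*.
$$
This term is non-zero, for otherwise $u$ would define a retraction.

We have $H^1(S^2F^*(2))=\C$ and $H^1(S^3F^*(2))=0$. So there is a hyperplane in $W^*$, containing $\sigma$, all of whose elements lift to sections of $\mathcal I(2)$. Choose a basis $s_0,\dots,s_3$ of $W^*$ in which the symplectic form is $s_0\wedge s_3+s_1\wedge s_2$, the hyperplane is spanned by $s_0,s_1,s_2$, and $\sigma$ is $s_0$ or $s_1$. We use the same letters for the lifts, and choose the lift of $\sigma$ to agree with $q(u)$ modulo $I^3$.

The Pl\"ucker coordinates $u_{ij}=s_i\wedge s_j$ satisfy $u_{03}=-u_{12}$, and we normalise $q=u_{01}u_{23}-u_{02}u_{13}-u_{12}^2$. The section
$$
u_{01}s_2-u_{02}s_1+u_{12}s_0
$$
of $\mathcal I(3)$ has leading term zero, because $\U$ has rank two. As $S^2F^*(3)$ and $S^3F^*(3)$ have no sections, it vanishes.

Work near the point of $Q$ at which $u_{23}$ is the only non-zero coordinate, and set $u_{23}=1$. Put $y=u_{02}$, $c=u_{12}$ and $w=u_{13}$. These three functions, together with $s_2$ and a local lift of $s_3$, form coordinates on the local model $F$, and $I=(s_2,s_3)$. The relation just found becomes
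$$
(c^2+yw+\sigma)s_2-ys_1+cs_0\in I^4 .
$$
If $\sigma=s_0$, restricting to $y=0$, $c=-s_2$ gives $s_2^3\in(s_2,s_3)^4$. If $\sigma=s_1$, restricting to $c=0$, $y=s_2$ gives $ws_2^2\in(s_2,s_3)^4$. Both are false. Hence $\delta=0$ for every Legendre embedding of this pair. With 4.1--4.3 and Lemma~\ref{torsion}, this proves (i).

\paragraph{4.5.\ Embeddings with torsion.}
By Lemma~\ref{torsion}, it remains to find an embedding with $\delta\ne0$ for each special pair. We use three constructions.

\medskip\noindent\emph{Patching: the pairs in {\rm(a)}.}
This is the usual patching of twistor theory \cite{P}. Let $\pi:X=\PP^1\times X_2\to\PP^1$ be the projection, where $X_2$ is a point or belongs to $\HH$. The group $H^1(\PP^1,\pi_*\E_2)$ injects into $\tau$. Cover $\PP^1$ by two discs, and represent a class in this group by a section $\varphi$ of $\E_2$ over a neighbourhood of the closure of their overlap.

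As a Hamiltonian, $\varphi$ vanishes to second order on $\hat X$. Its time-one flow is therefore defined near $\hat X$, fixes $\hat X$ pointwise and commutes with $\C^*$. Use this flow to glue neighbourhoods of the two pieces of $X$ in the flat model. The result is a Legendre embedding for which $\delta$ is a non-zero multiple of $[\varphi]$.

It remains to check that $H^1(\PP^1,\pi_*\E_2)\ne0$. For $(\PP^1,d)$ this was done in 4.1. For $X_2\in\HH$ the sequence $0\to\A_2\to\A\to T\PP^1\to0$ gives an exact sequence
$$
0\to\f(-d)\otimes\g_2^{(1)}\to\pi_*\E_2\to\f(2-d)\otimes H^0(X_2,\A_2\otimes L_2^*).
$$
The first term has $h^1=(d-1)\dim\g_2^{(1)}>0$. The last term has sections only if $d=2$ and $X_2=(\PP^r,1)$. In that case it has $r+1$ of them, fewer than $\dim\g_2^{(1)}=(r+1)^2(r+2)/2$.

\medskip\noindent\emph{Reduction: the pairs $J$, $J\times(\PP^r,1)$ and those in {\rm(c)}.}
This construction imitates that of the space of null geodesics \cite{Le}. Each of these pairs is a smooth divisor $X=\{h_0=0\}$ in a pair $(X',L')$, where $h_0$ is a section of a line bundle $B$:
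$$
\begin{array}{l|l|l}
(X,L)&(X',L')&B\\ \hline
J&J'&L'\\
J\times(\PP^r,1)&J'\times(\PP^r,1)&\mbox{the line bundle of }J'\\
(Q_n,3)&(\PP^{n+1},3)&\f(2)\\
(A_n,2\om_1+\om_n)&(\PP^n,2)\times(\PP^n,1)&\f(1,1)
\end{array}
$$
Take $h_1\in H^0(X',\A'\otimes B\otimes L'^*)$. It is a section of $B$ on the flat model $J^1L'$, linear on the fibres. Put $h=h_0+h_1$.

The hypersurface $h=0$ is smooth near $X$. Since $dh_0\ne0$ along $X$, its characteristic foliation is nowhere tangent to $X$. So there is a smooth slice through $X$ transverse to the foliation. The slice inherits a complex contact structure in which $X$ is Legendre, and we obtain a Legendre embedding $X\subset Y$ of $(X,L)$.

Lagrangian complements to $T\hat X$ in $T\hat Y$ correspond to those Lagrangian complements to $T\hat X'$ in $T(T^*\hat X')$ that contain the Hamiltonian vector field of $h$. Complements to $T\hat X'$ are the graphs of sections $S$ of $\E_2'$, and the Hamiltonian field has components $(h_1,-dh_0)$. Hence
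\begin{equation}\label{red}
\delta=0\quad\Longleftrightarrow\quad h_1|_X=-S(dh_0)\mbox{ for some }S\in H^0(X,\E_2'|_X).
\end{equation}

In each case $X'$ is a product of varieties of Picard number one, so all its ample line bundles have isomorphic Atiyah bundles. Therefore $H^1(X',\E_2'\otimes B^*)\simeq\tau(X',L'\otimes B)$, and this group is zero by 4.1--4.3. So the space of all $S$ in (\ref{red}) has dimension at most $\dim\g'^{(1)}$. On the other hand, the restriction of $h_1$ to $X$ determines $h_1$, because $H^0(X',\A'\otimes L'^*)=0$. It therefore suffices to check that
$$
h^0(X',\A'\otimes B\otimes L'^*)>\dim\g'^{(1)}.
$$

In the first row of the table this reads $\dim\g'>h^0(X',L')$, which holds for all four types of $J'$. In the other rows $\g'^{(1)}=0$, and $B\otimes L'^*$ is the pullback of $\f(-1)$ from a projective factor. The bundle $\A'\otimes B\otimes L'^*$ then contains the Atiyah bundle of that factor twisted by $\f(-1)$. This subbundle is trivial, so it has non-zero sections.

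\medskip\noindent\emph{Homogeneous examples: the pairs $J\times(\PP^1,2)$ and those in {\rm(d)}.}
Here the embeddings are due to Kwon \cite[Theorem 1.1(2)]{K}. For each of these pairs there is a simple Lie algebra $\mathfrak k=\s\oplus V$, in which $\s$ is not a symmetric subalgebra, such that $X\subset\PP(V)$ is a Legendre submanifold of the adjoint variety of $\mathfrak k$.

For the pairs in (d), in the order listed, $\mathfrak k$ is $C_7$, $C_{10}$, $C_{16}$, $C_{28}$, $A_9$, $A_{15}$ or $D_8$. For $J\times(\PP^1,2)$, with the types of $J$ in the order listed, $\mathfrak k$ is $C_{n+2}$, $A_{2n+1}$, $D_{2n}$ or $E_7$.

The translates of $X$ form a complete family, since $\mathfrak k/\s\simeq H^0(X,L)$. So $M$ is locally the reductive homogeneous space of $(\mathfrak k,\s)$, and the induced $G$-structure is invariant. Suppose that its intrinsic torsion vanishes at one point, and hence everywhere. As $\g^{(1)}=0$, the torsion-free $G$-connection is unique and therefore invariant. It differs from the canonical connection by an element of ${\rm Hom}_\s(V,\g)$, and this space is zero for our pairs. So the canonical connection is torsion-free. This means that $[V,V]\subset\s$, which is a contradiction.

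This proves (ii). In particular $\tau\ne0$ for every special pair, which completes (iii). It also completes (iv), since each upper bound not yet shown to be attained is an irreducible module. $\Box$

\paragraph{5.\ On holonomy groups.}
Let $G$ be the group of a pair $(X,L)$. A $G$-structure on $M$ is \emph{Poisson} if the associated bundle of cones $\hat X_t\subset T^*_tM$ is coisotropic in $T^*M$. The same definition applies to any irreducible reductive group. It depends only on the cones, and so only on the extension of the structure to the group of the corresponding pair.

The flat $G$-structure is Poisson, and it carries connections with non-zero torsion and holonomy $G$. The problem in \cite[\S5]{Me1} must therefore be understood as one about torsion that no change of connection removes. In this form it has the following answer.

\begin{theorem}
Let $G$ be the group of a pair $(X,L)$. The following conditions are equivalent.
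\begin{description}
\item[(i)] The pair $(X,L)$ is special.
\item[(ii)] There is a Poisson $G$-structure with non-zero intrinsic torsion.
\item[(iii)] The group $G$ is the holonomy group of a holomorphic affine connection whose holonomy $G$-structure is Poisson and has non-zero intrinsic torsion.
\end{description}
\end{theorem}

\noindent\emph{Proof.} Every Poisson $G$-structure is locally induced on a Legendre moduli space of $(X,L)$ \cite[\S4]{Me1}, \cite[\S7]{Me2}. Every induced structure is Poisson, as we saw in the proof of Lemma~\ref{torsion}. So (i) and (ii) are equivalent by Theorem~\ref{Main}. Clearly (iii) implies (ii).

For the converse we argue as Hano and Ozeki \cite{HO} do. Trivialise the structure over a coordinate ball on which the intrinsic torsion is non-zero. Take the connection form $\sum_{k\geq1}(x^1)^k\xi_k\,dx^2$, where $\xi_1,\xi_2,\dots$ is a basis of $\g$. Its curvature and the covariant derivatives of the curvature in the direction $x^1$ span $\g$ at the origin. So its holonomy group is $G$. $\Box$

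\medskip
For every pair that is not special, Theorem~\ref{Main} thus reduces the study of Legendre embeddings to that of torsion-free connections, whose irreducible holonomies are known \cite{MS}. For the special pairs we have shown that torsion occurs, but we have not classified the embeddings up to isomorphism.

\end{document}
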